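\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the Erd\H{o}s matching problem for direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V_1,\dots,V_\ell$ be disjoint sets, and consider hypergraphs in which every edge has exactly $k_i$ vertices in $V_i$. The Erd\H{o}s matching problem for direct products asks how many edges such a hypergraph can have without containing $m$ pairwise disjoint ones. Frankl solved the case $m=2$, and Wang and You solved the case in which every $|V_i|$ is at least a constant times $\ell^2k_i^2m$. For fixed $k_1,\dots,k_\ell$ and large parts, we solve the problem and its rainbow version in the whole range $|V_i|\ge k_im$: it is optimal to impose a cover or a clique on one part and to leave the other parts free. The case $\ell=1$ contains the recent theorem of Chi, Sun and Wang on the Erd\H{o}s matching conjecture. The main step is a sharp tail inequality for sums of several independent blocks of identically distributed nonnegative random variables. We prove it by combining cap moves with a variational argument.
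\end{abstract}

{\bf Key words:} Erd\H{o}s matching conjecture, Direct product, Rainbow matching, Tail inequality

\section{Introduction}

Let $k_1,\dots,k_\ell$ be positive integers with sum $K$, and let $V_1,\dots,V_\ell$ be disjoint linearly ordered sets, called \emph{parts}, with $|V_i|=n_i$. We write $[y]_i$ for the set of the first $\lfloor y\rfloor$ vertices of $V_i$. The \emph{direct product} of the complete $k_i$-graphs on the parts is
$$\cP=\{E\subseteq V_1\cup\dots\cup V_\ell:\ |E\cap V_i|=k_i\text{ for all }i\}.$$
A hypergraph is identified with its edge set, and the \emph{density} of $F\subseteq\cP$ is $d(F)=|F|/|\cP|$. A \emph{matching} is a set of pairwise disjoint edges, and $\nu(F)$ is the largest size of a matching in $F$. A \emph{rainbow matching} for a family $\cF=\{F_1,\dots,F_m\}$ of not necessarily distinct hypergraphs consists of pairwise disjoint edges $E_1\in F_1,\dots,E_m\in F_m$.

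In 1965, Erd\H{o}s \cite{E65} conjectured that a $k$-graph on $n\ge km$ vertices with no matching of size $m$ has at most
$$M(n,m,k)=\max\left\{\binom nk-\binom{n-m+1}k,\ \binom{km-1}k\right\}$$
edges. Chi, Sun and Wang \cite{CSW} recently proved this for fixed $k$ and large $m$. They did so by proving a conjecture of {\L}uczak, Mieczkowska and \v{S}ileikis \cite{LMS} on sums of independent identically distributed (i.i.d.) random variables. By the work of Iarovikova et al.\ \cite{IKK} and of Ling \cite{LingR}, only finitely many triples $(n,m,k)$ remain. The rainbow version, due to Aharoni and Howard \cite{AH} and to Huang, Loh and Sudakov \cite{HLS}, was proved for $k=3$ and large $n$ by Gao, Lu, Ma and Yu \cite{GLMY}. It has now been proved for fixed $k$ and large $m$ by Chi, Lu, Sun and Wang \cite{CLSW}, and with finitely many exceptions by Ling \cite{LingR}.

Much less is known for direct products. Suppose that $n_i\ge k_im$ for all $i$, as otherwise $\nu(\cP)<m$. Each part gives two hypergraphs with no matching of size $m$, a \emph{cover} and a \emph{clique}:
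$$S_i=\{E\in\cP:\ E\cap[m-1]_i\neq\emptyset\},\qquad D_i=\{E\in\cP:\ E\cap V_i\subseteq[k_im-1]_i\}.$$
The largest of their densities is
$$f=f(n_1,\dots,n_\ell;m)=\max_{1\le i\le\ell}\ M(n_i,m,k_i)\Big/\binom{n_i}{k_i}.$$
The question is whether one can do better by using several parts at once.

For $m=2$ one cannot, by Frankl's Erd\H{o}s--Ko--Rado theorem for direct products \cite{F96}. When all $k_i$ equal $1$ and the parts have equal sizes, the rainbow form of the question is a conjecture of Aharoni and Howard \cite{AH}, which Kiselev and Kupavskii \cite{KK} proved for large $m$. The general problem was studied by Wang and You \cite{WY}. They showed that covers are extremal when $n_i\ge4\ell^2k_i^2(m-1)$ for all $i$, and they proved the following rainbow statement.

\begin{thm}[\cite{WY}]\label{WY}
Suppose that $n_i\ge8\ell^2k_i^2m$ for all $i$. If $F_1,\dots,F_m\subseteq\cP$ all have density greater than $\max_id(S_i)$, then they have a rainbow matching.
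\end{thm}

Our main result answers the question for all $m$, provided that the parts are large. It covers the range in which cliques are extremal and the transition between covers and cliques, and it puts no restriction on the ratios of the part sizes.

\begin{thm}\label{main}
For all positive integers $k_1,\dots,k_\ell$ there is an $n_0$ with the following property. Let $m\ge1$ and $n_i\ge\max\{n_0,k_im\}$ for all $i$. If $F_1,\dots,F_m\subseteq\cP$ all have density greater than $f(n_1,\dots,n_\ell;m)$, then they have a rainbow matching. In particular,
$$\max\{|F|:\ F\subseteq\cP,\ \nu(F)<m\}=\max_{1\le i\le\ell}\ M(n_i,m,k_i)\prod_{j\ne i}\binom{n_j}{k_j}.$$
\end{thm}

One special case determines the multicolour Tur\'an number of a large matching, for any number of vertices and colours. (See \cite{CGZ} for multicolour Tur\'an numbers of fixed hypergraphs.) As in \cite{GLMY}, encode $k$-graphs $G_1,\dots,G_h$ by one $(k+1)$-graph, adding a new vertex $v_j$ to every edge of $G_j$. Theorem~\ref{main} with $(k_1,k_2)=(k,1)$ then gives the following.

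\begin{cor}
Let $m$ be sufficiently large in terms of $k$, and let $n\ge km$ and $h\ge m$. If $k$-graphs $G_1,\dots,G_h$ on the same $n$ vertices do not contain $m$ pairwise disjoint edges from $m$ different $G_j$, then
$$\sum_{j=1}^h|G_j|\le\max\left\{(m-1)\binom nk,\ h\cdot M(n,m,k)\right\},$$
and this is best possible.
\end{cor}

Following Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFH}, we use fractional vertex covers to pass to sums of independent random variables. In our setting the summands form $\ell$ blocks with different distributions, so the inequality of \cite{CSW} does not apply. Samuels' inequality for arbitrary independent summands, proved by Ling \cite{LingS}, is too weak near the transition and in the clique range. We prove the sharp inequality for blocks in Theorem~\ref{tail}. Its proof uses the cap moves of Han and Nie \cite{HN} (see also \cite{LingS,MS}), and the idea from \cite{CSW} of splitting off an atom at zero. The new ingredient is Lemma~\ref{gain}, which improves the cap-move bound when the summands of largest mean are identically distributed. We do not assume the results of \cite{CSW}, so the case $\ell=1$ also gives a new proof of their bound for matchings.

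Section~2 collects the combinatorial tools. Section~3 treats families in which almost all hypergraphs are close to cliques. Section~4 contains the improved cap-move bound, and Section~5 derives from it the sharp tail inequality and a stability lemma. Section~6 deals with the remaining families, and Section~7 puts the pieces together.

\section{Previous results and lemmas}

From now on $k_1,\dots,k_\ell$ are fixed. We assume $K\ge2$, since for $K=1$ a rainbow matching can be chosen greedily. A \emph{counterexample} is a family $\cF=\{F_1,\dots,F_m\}$ in $\cP$ with no rainbow matching, such that $n_i\ge k_im$ for all $i$ and $d(F_j)>f$ for all $j$. Clearly $m\ge2$ in a counterexample.

A hypergraph $F\subseteq\cP$ is {\bf stable} if it is closed under replacing a vertex of an edge by an earlier vertex of the same part that is not in the edge. A family is stable if all its members are. A family with no rainbow matching is {\bf saturated} if adding any new edge from $\cP$ to any one member creates a rainbow matching. The \emph{link} of a vertex $v$ in $F$ is $\{E\setminus\{v\}:v\in E\in F\}$; its density is measured in the link of $v$ in $\cP$, which is again a direct product. We call $v$ {\bf full} in $F$ if this density is $1$.

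A shift between two vertices of the same part maps $\cP$ to itself. Applied to all members of a family, it preserves their sizes and creates no rainbow matching \cite[Lemma~2.1]{HLS}. Hence, if a counterexample with given parameters exists, we can shift one of maximum total size and obtain a counterexample that is stable and saturated. This use of saturation, and the deletion of full vertices below, follow \cite{GLMY}.

\begin{lem}\label{delete}
Let $\cF$ be a counterexample, and suppose that $v\in V_i$ is full in $F_j$, where $k_i\ge2$. Remove $F_j$ from $\cF$, and delete $v$ with all edges through it from the other members. The result is again a counterexample.
\end{lem}

\begin{proof}
A rainbow matching of the new family could be extended by an edge of $F_j$ through $v$, so there is none. The density of non-edges in each new member is less than $(1-f)/(1-k_i/n_i)$. It therefore suffices to show that
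\begin{equation}\label{ff}
(1-k_i/n_i)(1-f')\ge1-f,
\end{equation}
where $f'$ is the value of $f$ for the new parameters.

If $f'$ is attained in the $i$th part, then \eqref{ff} follows from Frankl's inequality $M(n,m,k)\ge M(n-1,m-1,k)+\binom{n-1}{k-1}$, valid for $n\ge km-1$ \cite[Proposition~5.1]{F17}. Otherwise, note that for every part $V_a$ the two sequences
$$\binom{n_a-y}{k_a}\Big/\binom{n_a}{k_a}\qquad\text{and}\qquad1-\binom{k_a(y+1)-1}{k_a}\Big/\binom{n_a}{k_a}\qquad(0\le y\le m-1)$$
are positive and log-concave. They start at $1$ and end at a value at least $1-f$, so their $y$th terms are at least $(1-f)^{y/(m-1)}$. Now $1-k_i/n_i$ is such a term with $y=1$, and $1-f'$ is one with $y=m-2$. This gives \eqref{ff}.
\end{proof}

The next lemma is standard for a single part; see, for instance, \cite[Lemma~2.1]{LingR}.

\begin{lem}\label{prefix}
Let $F_1,\dots,F_m\subseteq\cP$ be stable. Suppose that there are edges $E_j\in F_j$, not necessarily disjoint, with $\sum_j|E_j\cap[y]_i|\le y$ for all $i$ and all integers $1\le y\le k_im$. Then there is a rainbow matching whose vertex set is $\bigcup_i[k_im]_i$.
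\end{lem}

\begin{proof}
List the $k_im$ occurrences of vertices of $V_i$ in these edges in nondecreasing order. The $y$th occurrence is not earlier than the $y$th vertex of $V_i$. Replace it by that vertex, for all $y$ and $i$, and use stability.
\end{proof}

We will argue along a sequence of counterexamples, omitting the index of the sequence. Call the sequence {\bf reduced} if
\begin{itemize}
\item every family in it is stable and saturated, and no member of it has a full vertex in a part with $k_i\ge2$;
\item $m\to\infty$, $f\to q$ for some $q\in(0,1]$, and $n_i/m\to c_i$ for some $c_i\in[k_i,\infty]$.
\end{itemize}
Taking limits in $d(S_i)\le f$ and $d(D_i)\le f$, we get
\begin{equation}\label{limits}
1-(1-1/c_i)^{k_i}\le q\qquad\text{and}\qquad(k_i/c_i)^{k_i}\le q .
\end{equation}
We call an index $i$ {\bf tight} if $d(D_i)\to q$ and, in addition, $k_i=1$ or $q>0.59$. Finally, $F$ is {\bf $\epsilon$-close} to $G$ if $d(G\setminus F)\le\epsilon$.

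\section{Extremal configurations $D_i$}

In this section we show that a reduced sequence cannot consist mostly of hypergraphs that are close to cliques. As in \cite{GLMY}, we first cover the last vertices of the sets $[k_im]_i$ by edges whose other vertices are early.

\begin{lem}\label{clique}
For every reduced sequence there is an $\epsilon>0$ such that, for large $m$, fewer than $(1-\epsilon)m$ of the hypergraphs $F_j$ are $\epsilon$-close to some $D_i$ with $i$ tight.
\end{lem}

\begin{proof}
Choose $0<\epsilon\ll\beta\ll\alpha\ll1$, where each constant is small in terms of those to its right and of $q$, the $k_i$ and the $c_i$. Call $F_j$ \emph{good} if it is $\epsilon$-close to some $D_i$ with $i$ tight. Suppose that $m$ is large and that at least $(1-\epsilon)m$ members are good.

A vertex of $V_i$ is \emph{low} if it lies in $[\alpha m]_i$. The \emph{core} is $\bigcup_i[(1-\beta)k_im]_i$, and the \emph{margin} is the rest of $\bigcup_i[k_im]_i$. The margin has $h\le\beta Km+\ell$ vertices. A random member of $\cP$, or of any $D_i$, contains a low vertex with probability at most $2\ell\alpha$. Stability has two consequences.
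\begin{itemize}
\item[(a)] Every $F_j$ contains all members of $\cP$ that consist of low vertices. Otherwise each of its edges would contain a low vertex, and $d(F_j)\le2\ell\alpha<f$.
\item[(b)] Every good $F_j$ contains all members of $\cP$ inside the core. Otherwise it would miss all members avoiding the core. For tight $i$, those that lie in $D_i$ have density at least $q\beta^K-o(1)>\epsilon$.
\end{itemize}
Call a margin vertex $v$ \emph{weak} for $F$ if some member of $\cP\setminus F$ consists of $v$ and low vertices. In that case $F$ has no edge that avoids the low vertices and contains $v$ or a later vertex of the same part. In each part, the weak vertices form a final segment of the margin. Let $v_i$ be the last vertex of $[k_im]_i$, and put $\pi=\max_ak_a/n_a$.

\begin{claim}\label{weak}
If a good $F$ has exactly $u\ge1$ weak vertices in $V_i$, then it has none in the other parts, and the link of $v_i$ in $F$ has density greater than $(u-1)\pi$.
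\end{claim}

\begin{proof}
Let $F$ be $\epsilon$-close to $D_a$, where $a$ is tight. If $i\ne a$ and $c_i>k_i$, then
$$d(D_a\setminus F)\ge(1-2\ell\alpha)\,q\,\bigl(1-(k_i/c_i)^{k_i}\bigr)-o(1)>\epsilon,$$
which is impossible. So either $i=a$, or $c_i=k_i$ and hence $q=1$. In both cases $i$ is tight. If $F$ also had a weak vertex in another part $V_{i'}$, then $q=1$ and
$$1-d(F)\ge(1-2\ell\alpha)\bigl(1-d(D_i)d(D_{i'})\bigr)\ge(1-2\ell\alpha)(1-f^2)>1-f,$$
a contradiction.

Suppose that the link of $v_i$ has density at most $(u-1)\pi$. Later vertices of $V_i$ have no larger degree, so
$$d(F\setminus D_i)\le(n_i-k_im+1)\frac{k_i}{n_i}(u-1)\pi=(C+o(1))\frac{u-1}m,\qquad C=k_i(1-q^{1/k_i})\max_a\frac{k_a}{c_a}.$$
We have $C<q$. This is clear if $q=1$. If $q<1$, then $\max_ak_a/c_a\le\min\{1,-\log(1-q)\}$ by \eqref{limits}. So $C\le-(1-q)\log(1-q)<q$ when $k_i=1$, and $C\le\log(1/q)<q$ when $q>0.59$.

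On the other hand, $F$ misses every member of $D_i$ that avoids the low vertices and contains one of the $u-1$ weak vertices before $v_i$. Therefore
$$d(D_i\setminus F)\ge(q-o(1))(1-2\ell\alpha)(1-K\beta)\frac{u-1}m .$$
Since $\alpha$ and $\beta$ are small, $d(F)\le d(D_i)\le f$, a contradiction.
\end{proof}

By Claim~\ref{weak} and the pigeonhole principle, there are $2h$ good members whose weak vertices all lie in one part $V_i$. Say they are $F_1,\dots,F_{2h}$, with $u_1\ge\dots\ge u_{2h}$ weak vertices. Put $u=u_h$, so that $u\le h$.

If $u\ge1$, then the links of $v_i$ in $F_1,\dots,F_u$ have density greater than $(u-1)\pi$. Since $\beta$ is small, Theorem~\ref{WY} gives a rainbow matching of these links. By Lemma~\ref{prefix} we may assume that it uses only low vertices. Add the last $u$ margin vertices of $V_i$ to its edges, one to each. By stability this gives disjoint edges of $F_1,\dots,F_u$.

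None of the other $h-u$ margin vertices is weak for any of $F_{h+1},\dots,F_{2h}$. Cover each of them by an edge of a different one of these hypergraphs, completing the edge with unused low vertices. Next, use (a) to give an edge of unused low vertices to every member that is not good. There are enough low vertices, because $K(h+\epsilon m)<\alpha m-1$.

The uncovered vertices of $\bigcup_a[k_am]_a$ now lie in the core. They can be split into as many members of $\cP$ as there are unused hypergraphs. All of those are good, so (b) completes a rainbow matching, a contradiction.
\end{proof}

\section{A lower tail inequality}

Let $Z$ be the sum of finitely many independent, bounded, nonnegative random variables $Z_v$. Let $\lambda$ be a number with $\PP(Z<\lambda)>0$, and define
$$N=\PP(Z<\lambda),\qquad t=-\log N,\qquad r=\E[\lambda-Z\mid Z<\lambda],\qquad\delta=\lambda-\E Z,\qquad b=r-\delta .$$
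Thus $b=\E Z-\E[Z\mid Z<\lambda]$. Writing $y_+=\max\{y,0\}$, we have
\begin{equation}\label{basic}
Nr=\E(\lambda-Z)_+=\delta+\E(Z-\lambda)_+\ge\delta,\qquad\text{and so}\qquad b\ge(1-N)r .
\end{equation}

For $r>1$ put $L=L(r)=-\log(1-1/r)$ and $\phi(r)=1/L$, and let $\phi(1)=0$. We also use
$$\kappa(r)=r-\phi(r),\qquad J(y)=\frac{\sinh(y/2)}{y/2},\qquad w(y)=\frac{e^y-1-y}{y},$$
with $J(0)=1$ and $w(0)=0$. On $[0,\infty)$ both $J$ and $w$ are increasing, and $w(y)\ge y/2$. Since $r=\frac12+\frac12\coth(L/2)$, direct calculation gives
\begin{equation}\label{phi}
\phi'(r)=J(L)^2,\qquad\frac{r\phi'(r)}{\phi(r)}=\frac{\phi(r)}{r-1}=1+w(L),\qquad\frac12<\kappa(r)\le\frac12+\frac L{12}.
\end{equation}
In particular $\phi$ is concave, $\phi'>1$, and both $\kappa(r)$ and $r/\phi(r)$ are strictly decreasing.

The first two lemmas are a form of the cap-move argument of \cite{HN,MS}, which originates in \cite{LingS}. We give the proofs because we need their details. To \emph{cap} a finitely supported variable $X$ is to replace it by $\min\{X,y\}$, where $y$ is a value of $X$ other than the largest. Primes on $Z,N,t,r,b$ refer to the sum after the cap.

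\begin{lem}\label{cap}
If the $Z_v$ are finitely supported and not all constant, then some cap satisfies $r'\ge r$. For such a cap put $\mu=\E Z-\E Z'>0$, $\eta=r'-r\ge0$ and $p=1-N/N'\ge0$. Then
$$b'=b-\mu+\eta\qquad\text{and}\qquad\sigma:=\mu-\eta-pr\ge0 .$$
\end{lem}

\begin{proof}
Let $U=(\lambda-Z-r)\one_{Z<\lambda}$, so that $\E U=0$. Suppose that every cap decreases $r$. Let $X$ be a nonconstant summand with values $y_0<\dots<y_n$, and put $U_j=\E[U\one_{X\le y_j}]$ and $U_{-1}=0$. For $j<n$, the cap at $y_j$ gives
$$U_{j-1}+\PP(X\ge y_j)\,\E[U\mid X=y_j]=N'(r'-r)<0 .$$
Now $U_j$ is a convex combination of this number, with positive weight, and $U_{j-1}$. By induction $U_j<0$ for $0\le j<n$. Hence $\E[XU]=-\sum_{j<n}(y_{j+1}-y_j)U_j>0$. Summing over the summands gives $\E[ZU]>0$. But $\E[ZU]=-N\operatorname{Var}(Z\mid Z<\lambda)\le0$, a contradiction.

The formula for $b'$ is immediate. If $X$ is capped at $y$, then
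$$\E[(X-y)_+\one_{Z'<\lambda}]=\mu\,\PP(Z-X+y<\lambda)\le\mu N' .$$
Thus $Nr\ge\E[(\lambda-Z)\one_{Z'<\lambda}]\ge N'(r'-\mu)$, which says that $\sigma\ge0$.
\end{proof}

If all summands are rounded up to multiples of $2^{-n}$, then their means and the numbers $N,r,b$ converge to the original ones as $n\to\infty$. So it is enough to prove the next two lemmas for finitely supported variables.

\begin{lem}\label{HN}
Suppose that $\E Z_v\le x_v$ and $0<x_v<r$ for all $v$. Then there are numbers $0\le b_v\le x_v$ with $\sum_vb_v=b$ and
$$t\le\sum_v\frac{b_v}{x_v\,\phi(r/x_v)} .$$
In particular, if all $x_v$ equal $x$, then $b\ge xt\,\phi(r/x)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{cap} repeatedly until all summands are constant, at which point $t=b=0$. The value of $r$ never decreases. So, with $r$ denoting its initial value, a cap of $Z_v$ has $0\le pr\le\mu-\eta\le x_v$. By convexity, this cap lowers $t$ by
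$$-\log(1-p)\le-\frac{\mu-\eta}{x_v}\log\Bigl(1-\frac{x_v}r\Bigr).$$
Let $b_v$ be the sum of $\mu-\eta$ over all caps of $Z_v$.
\end{proof}

The following improvement is the key to our proof. Put
$$g(t)=\tfrac1{10}\min\{t,\ 1,\ 3/t\},\qquad g(0)=0 .$$

\begin{lem}\label{gain}
Let $k\ge1$ and $0<x<r$. Suppose that $k$ of the summands are identically distributed with mean at most $x$, and that every other summand has mean at most $4x/5$. Then
$$b\ \ge\ xt\,\phi(r/x)+g(t)\,(x-b/k)_+ .$$
\end{lem}

The idea is to take a worst counterexample and a cap from Lemma~\ref{cap}. We can apply this cap to one summand, or apply it infinitesimally to the common distribution, in either direction. We show that one of these three operations gives a contradiction. The numerical fact needed for this is the following, where $g'$ denotes the right derivative.

\begin{lem}\label{calc}
If $0<s\le\min\{t,L\}$ and $\theta=w(s)/\bigl(sJ(L)^2+w(L)\bigr)$, then $\theta\le1$, $\theta J(L)^2\le J(s)^2$, and
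\begin{equation}\label{calc-eq}
\theta\bigl(w(L)e^{-s}+(1-e^{-s})g'(t)\bigr)\ge g(t)-g(t-s).
\end{equation}
\end{lem}

\begin{proof}
We have $w(y)/J(y)^2=yB(y)$, where $B(y)=e^y(e^y-1-y)/(e^y-1)^2$. This $B$ is the derivative of the convex function $y/(1-e^{-y})$, so it increases from $B(0)=1/2$. Hence
$$\theta J(L)^2=\frac{w(s)}{s+LB(L)}\le\frac{w(s)}{sB(s)}=J(s)^2 .$$
Let $\theta_s=B(s)/(1+B(s))$, which is the value of $\theta$ when $L=s$. Then $\theta\le\theta_s<1$, and
$$\theta w(L)=w(s)\frac{LB(L)}{s+LB(L)}\ge\theta_sw(s).$$
So the left side of \eqref{calc-eq} is at least $\theta_s\bigl(A(s)+(1-e^{-s})\min\{g'(t),0\}\bigr)$, where
$$A(s)=w(s)e^{-s}=s\int_0^1ye^{-sy}\,dy .$$
Here $\theta_s$ is increasing and $A(s)/s$ is decreasing. Also $A$ is unimodal, since $A'(s)$ has the sign of $1+s+s^2-e^s$. We use the values
$$\theta_0=\tfrac13,\quad\theta_{3/4}>0.383,\quad\theta_2>0.44,\quad\tfrac43A(\tfrac34)>0.3,\quad A(1)>0.264,\quad A(2),A(3)>0.266 .$$

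Suppose that $t<3$. Then $g'(t)\ge0$, and the right side of \eqref{calc-eq} is at most $\min\{s,1\}/10$. The values above give $\theta_sA(s)\ge\min\{s,1\}/10$ on each of $(0,\frac34]$, $[\frac34,1]$ and $[1,3]$.

Suppose that $t\ge3$. Then $|g'(t)|\le\min\{1/30,1/(10s)\}$. If $s\le2$, the right side of \eqref{calc-eq} is at most $0$, while $A(s)>s/30$. If $2\le s\le3$, the left side is at least $0.44(0.266-1/30)>0.1\ge g(t)$. If $s\ge3$, then $A(s)\ge(1-4e^{-3})/s>0.8/s$, and the left side is at least $0.44\cdot0.7/s>g(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gain}]
Let $\Phi=xt\phi(r/x)+g(t)(x-b/k)_+-b$. We show that $\Phi\le0$ for finitely supported summands, allowing also $r=x$. In that boundary case the bound follows from \eqref{basic}, as $g(t)\le1-N$. Together with Lemma~\ref{HN}, this shows that $\Phi>0$ implies $r>x$, $t>0$ and $b<kx$.

Suppose that $\Phi>0$ is possible. Take an example with $k$ minimum and, subject to this, with the total number of values of the other summands minimum. Keep $\lambda$ and the other summands fixed. Maximize $\Phi$ over all admissible pairs consisting of $x$ and a common distribution supported in the original finite set. The maximum is attained: since $\Phi\le g(t)x$ and $x\le r\le\lambda$, a positive lower bound on $\Phi$ keeps $N$ and $x$ away from $0$.

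Rescale so that $x=1$ at the maximizer, and put $\xi=1-b/k\in(0,1]$. By Lemma~\ref{HN},
\begin{equation}\label{tphi}
t\phi(r)\le b=k(1-\xi).
\end{equation}

We have $k\ge2$. Indeed, suppose that $k=1$, and let $Q=1-N$. Then $Qr\le b<1$ by \eqref{basic}. Since $\phi(1/Q)=1/t$ and $\phi'>1$, we get $t\phi(r)\le1-t(1/Q-r)$. Hence
$$b-t\phi(r)\ge(1-Qr)(t/Q-1)\ge\xi t/2\ge g(t)\xi,$$
contrary to $\Phi>0$.

Since $t>0$, the summands are not all constant. Fix a cap given by Lemma~\ref{cap}, and put
$$s=-\log(1-p)=t-t',\qquad\Delta=1-pr=(1-\mu)+\eta+\sigma .$$
As $\mu\le1$, we have $p(r+\eta)\le1$, and so $s\le L$. If $p>0$, then $\phi(1/p)=1/s$ and $s\phi'(1/p)=p(1+w(s))$. The concavity of $\phi$ therefore gives
$$\phi(r+\eta)-\phi(r)\ge J(s)^2\eta\qquad\text{and}\qquad pr-s\phi(r)\ge w(s)\Delta .$$
These inequalities also hold if $p=0$. Since $b-b'=\sigma+pr$, we obtain
\begin{equation}\label{move}
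\bigl(t'\phi(r')-b'\bigr)-\bigl(t\phi(r)-b\bigr)\ \ge\ \Gamma:=t'J(s)^2\eta+\sigma+w(s)\Delta .
\end{equation}

Suppose that the capped summand is not one of the $k$ identically distributed ones. Then $\Delta\ge1/5$, so $\Gamma\ge s/10\ge g(t)-g(t')$. As $b'\le b$, the cap does not decrease $\Phi$. This contradicts the minimality of the number of values.

So the cap changes one copy of the common distribution $\mathsf P$ into a distribution $\mathsf P'$ whose support lies in that of $\mathsf P$. For small $\alpha$ of either sign, we may give all $k$ copies the distribution $\mathsf P+\frac\alpha k(\mathsf P'-\mathsf P)$. Let a dot denote $(1-p)$ times the derivative at $\alpha=0$. The quantities $N$, $Nr$ and $\E Z$ are linear in the distribution of each summand. It follows that
$$\dot t=-p,\qquad\dot r=\eta,\qquad\dot b=\eta-(1-p)\mu=-\sigma-p(r-\mu)\le0 .$$
The corresponding derivative of $t\phi(r)-b$ is
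$$\Lambda=p(\kappa(r)-\mu)+\sigma+\eta t\phi'(r).$$

\begin{claim}\label{forward}
$pr\ge2/5$.
\end{claim}

\begin{proof}
Take $\alpha>0$ and keep $x=1$. All slopes of $g$ are at most $1/10$, so maximality gives $\Lambda\le p/10$. If $p=0$, then $\sigma+\eta=\mu>0$ and $\Lambda>0$, which is impossible. Using $\mu=pr+\eta+\sigma$ and $t\ge s\ge p$, we get $\Lambda\ge p(\kappa(r)-pr)$. Hence $pr\ge\kappa(r)-1/10>2/5$.
\end{proof}

\begin{claim}\label{backward}
$\Gamma\ge\xi\bigl(g(t)-g(t')\bigr)$.
\end{claim}

\begin{proof}
Write $w=w(L)$. Take $\alpha<0$ and $x=1-\alpha\mu/k$, which is admissible. Then $\dot x=-(1-p)\mu/k$ and $\dot x-\dot b/k=-\eta/k\le0$. By \eqref{phi}, the derivative of $x\phi(r/x)$ in $x$ at $x=1$ is $-w\phi(r)$. So maximality and \eqref{tphi} give
$$0\le\Lambda+(1-\xi)(1-p)\mu w-p\,g'(t)\xi .$$
Since $\kappa(r)=1-(r-1)w$, we have
$$\Lambda+(1-p)\mu w=(1-\mu)p(1+w)+\sigma(1+w)+\eta\bigl(tJ(L)^2+w\bigr).$$
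Combine these with $\xi(1-\mu)(1-p)w\le(1-\mu)(1-p)w$ to obtain
\begin{equation}\label{rev}
\xi\bigl((1-p)w+pg'(t)\bigr)\le(1-\mu)(p+w)+\sigma(1+w)+\eta\bigl(tJ(L)^2+w\bigr).
\end{equation}
For $\theta$ as in Lemma~\ref{calc}, we have
$$\theta(p+w)\le w(s),\qquad\theta(1+w)\le1+w(s),\qquad\theta\bigl(tJ(L)^2+w\bigr)\le t'J(s)^2+w(s).$$
So $\theta$ times the right side of \eqref{rev} is at most $\Gamma$. By \eqref{calc-eq}, $\theta$ times the left side is at least $\xi(g(t)-g(t'))$.
\end{proof}

Now apply the cap to one copy. By Claim~\ref{forward}, the capped summand has mean at most $3/5$. So the new sum satisfies the hypotheses with $k-1$ in place of $k$. Let $\xi'=(1-b'/(k-1))_+$. We show that
\begin{equation}\label{goal}
\Gamma\ge g(t)\xi-g(t')\xi' .
\end{equation}
By \eqref{move}, this means that the new sum also has $\Phi>0$, contrary to the minimality of $k$.

If $\xi>\Delta$, then $b-b'\ge pr>b/k$. So $\xi'\ge\xi$, and \eqref{goal} follows from Claim~\ref{backward}.

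Suppose that $\xi\le\Delta$. We have $\xi'\ge(k-1-b')/k\ge\xi-\Delta/k$, and $t'\le t\le kL$ by \eqref{tphi}. As $k\ge2$, the right side of \eqref{goal} is at most
$$\Delta\Bigl(\frac s{10}+\frac{g(t')}k\Bigr)\le\frac\Delta{10}\bigl(s+\min\{L,\tfrac12\}\bigr).$$
By Claim~\ref{forward}, $s\ge p\ge\frac25(1-e^{-L})\ge\frac14\min\{L,\frac12\}$. So this bound is at most $\Delta s/2\le\Gamma$, which proves \eqref{goal}.
\end{proof}

\section{A stability lemma}

We first prove the sharp tail inequality, and then translate it to hypergraphs. For $0<q<1$ let
$$\rho_i=\rho_i(q)=\max\left\{\frac1{1-(1-q)^{1/k_i}},\ \frac{k_i}{q^{1/k_i}}\right\}.$$
Thus \eqref{limits} says that $c_i\ge\rho_i$.

\begin{thm}\label{tail}
Let $0<q<1$, and let $X_1,\dots,X_\ell$ be random variables with values in $[0,1]$ such that
$$\sum_i\rho_i\,\E X_i\le1\qquad\text{and}\qquad\PP(X_i>0)\le q^{1/k_i}\ \text{ for all }i.$$
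Let $Z$ be the sum of $K$ independent variables, $k_i$ of which are distributed as $X_i$. Then $\PP(Z\ge1)\le q$. If equality holds, then there is an $i$ such that $\rho_i\E X_i=1$, $X_j=0$ for all $j\ne i$, and either
\begin{itemize}
\item[(i)] $X_i$ takes only the values $0$ and $1$, or
\item[(ii)] $q>0.59$ and $X_i$ takes only the values $0$ and $1/k_i$.
\end{itemize}
\end{thm}

\begin{proof}
It suffices to prove the statement about equality. Indeed, suppose that $q^*=\PP(Z\ge1)>q$. Then $q^*\le\E Z<1$, and the hypotheses hold for $q^*$. Each $\rho_i$ is strictly decreasing in $q$, so $\sum_i\rho_i(q^*)\E X_i<1$, which contradicts that statement.

So let $\PP(Z\ge1)=q$, and discard the $X_i$ that are identically zero. Rescale the variables, and the threshold with them, so that the largest of the means $x_i=\E X_i$ is $1$; say $x_1=1$. Call the new threshold $\lambda$, and use the notation of Section~4. Thus $N=e^{-t}=1-q$. Put $\gamma_i=\rho_i-k_i$, and write $k,\rho,\gamma$ for $k_1,\rho_1,\gamma_1$. The hypothesis on the means and the definition of $\rho_i$ give
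\begin{equation}\label{facts}
\delta\ge\sum_i\gamma_ix_i,\qquad t\phi(\rho_i)\ge k_i,\qquad\gamma_i>\frac{k_i}t-k_i+\frac12,\qquad\gamma_i\ge\log\frac1q>N .
\end{equation}
By \eqref{basic}, $r\ge\gamma/N>1$. The function $\psi(y)=y-t\phi(y)$ is convex, and Lemma~\ref{HN} and \eqref{facts} give
\begin{equation}\label{psi}
\delta\le\psi(r),\qquad\psi(\rho_i)\le\gamma_i .
\end{equation}

\medskip
\noindent{\bf Case 1.} $r\ge\rho$.

We show that $X_1$ is the only variable, that $r=\rho$, and that $\delta=\gamma$. This implies $b=k=\E Z$ and $\lambda=\rho$. Hence $Z=0$ whenever $Z<\lambda$, and (i) follows.

If $t\ge1$, then $\psi$ is strictly decreasing. So $\gamma\le\delta\le\psi(r)\le\psi(\rho)\le\gamma$, and the assertion follows.

Let $t<1$, so that all $\gamma_i>1/2$. Put $r_i=r/x_i$. By Lemma~\ref{HN}, there are $0\le\beta_i\le k_i$ with $\sum_i\beta_ix_i=b$ and $t\le\sum_i\beta_i/\phi(r_i)$. We claim that
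\begin{equation}\label{block}
\frac{\beta_ir_i}{\phi(r_i)}\le t(\beta_i+\gamma_i),\qquad\text{with equality only if }r_i=\rho_i\text{ and }\beta_i=k_i .
\end{equation}
For $r_i\ge\rho_i$ this follows from $r_i/\phi(r_i)\le\rho_i/\phi(\rho_i)\le t\rho_i/k_i$. Suppose that $r_i<\rho_i$. Then $i\ne1$, and so $\beta_i\le(r-\delta)/x_i<r_i-\gamma_i-\frac12$. The strict form of \eqref{block} is equivalent to
$$(\beta_i+\gamma_i)\bigl(\psi(r_i)-\gamma_i\bigr)<\gamma_i(r_i-\beta_i-\gamma_i),$$
whose right side exceeds $1/4$. Since $\psi(y)=(1-t)y+t\kappa(y)$, we have $\psi(r_i)-\gamma_i\le\psi(r_i)-\psi(\rho_i)<\kappa(r_i)-\frac12$. With $z=L(r_i)/2$, the left side is therefore at most
$$\Bigl(r_i-\frac12\Bigr)\Bigl(\kappa(r_i)-\frac12\Bigr)=\frac{\coth z}4\Bigl(\coth z-\frac1z\Bigr)<\frac14,$$
where we used $z<\sinh z\cosh z$. This proves \eqref{block}.

Multiplying \eqref{block} by $x_i$ and summing, we get $tr\le t(b+\sum_i\gamma_ix_i)\le tr$. So equality holds throughout. Thus $r=\rho_ix_i$ for every $i$, and also $r=\sum_i\rho_ix_i$. The assertion follows.

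\medskip
\noindent{\bf Case 2.} $r<\rho$.

Here $k\ge2$, because $k=1$ gives $r\ge\gamma/N=\rho$. We assume that the conclusion with (ii) fails, and derive a contradiction. Put
$$v=q^{-1/k},\qquad\gamma_c=k(v-1)\le\gamma,$$
and note that $\gamma_c\le2(q^{-1/2}-1)$.

\begin{claim}\label{rlarge}
We have $r\ge1.6$, and $r\ge2.16$ if $t\ge1$.
\end{claim}

\begin{proof}
If $t\le0.9$, then $r\ge\gamma/N>(2/t-3/2)e^t>1.7$, since this function of $t$ is decreasing. So let $t>0.9$. Then $q>0.59$ and $\gamma_c<0.6$.

As $\PP(X_1>0)\le1/v$, we may write $X_1=IY$, where $I$ is a Bernoulli variable with mean $1/v$, and $Y\ge0$ is bounded, independent of $I$, and has mean $v$. Let $Y_1,\dots,Y_k$ be independent copies of $Y$, and let $T$ be the sum of the summands from the other blocks. For $0\le j\le k$ put
$$Z^{(j)}=Y_{j+1}+\dots+Y_k+T,\qquad P_j=\PP(Z^{(j)}\ge\lambda).$$
Use the subscript $0$ for the parameters of $Z^{(0)}$, and let $W_0=\E(Z^{(0)}-\lambda)_+$. Then $\delta_0=\delta-\gamma_c\ge0$. Conditioning on the number of copies of $I$ that vanish gives $q=q\sum_j\binom kj(v-1)^jP_j$. Also $(Z^{(0)}-\lambda)_+\ge\sum_{j\ge1}Y_j\one_{Z^{(j)}\ge\lambda}$. Therefore
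\begin{equation}\label{thin}
N_0=\sum_{j\ge1}\binom kj(v-1)^jP_j\le\gamma_c\sum_{j\ge1}P_j\le\frac{\gamma_cW_0}v .
\end{equation}

If $N_0=0$, then $Z^{(0)}\ge\lambda\ge\E Z^{(0)}$. So $Y$ is constant and $\delta=\gamma_c$. By \eqref{facts}, there are no other blocks and $\lambda=kv=\rho$. This is the conclusion with (ii), which we have excluded.

Hence $N_0>0$. By \eqref{basic} and \eqref{thin}, $r_0\ge v/\gamma_c$. As $b_0\le r_0$, Lemma~\ref{HN} with $x=v$ gives
$$N_0\ge(1-v/r_0)^{r_0/v}\ge(1-\gamma_c)^{1/\gamma_c}\ge\min\Bigl\{\frac14,\frac{1-\gamma_c}2\Bigr\}.$$
Since $\E(Z-\lambda)_+\ge qW_0$, it now follows from \eqref{basic} and \eqref{thin} that
$$r\ge e^t\left(\gamma+\frac q{\gamma_c}\min\Bigl\{\frac14,\frac{1-\gamma_c}2\Bigr\}\right).$$
If $0.9<t<1$, this is at least $e^{0.9}(0.5+0.59/3)>1.7$. If $t\ge1$ and $\gamma_c\le1/2$, it is at least $e^t\sqrt q>2.16$, by the AM--GM inequality. If $t\ge1$ and $\gamma_c>1/2$, then $q>0.632$ and $\gamma_c<0.516$, so it is at least $e(0.5+0.296)>2.16$.
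\end{proof}

If $t>2$, then $\psi(r)<r-2(r-1)<0$ by Claim~\ref{rlarge}, contrary to \eqref{psi}. So $t\le2$. Define the convex function
$$\Theta(y)=\psi(y)-\gamma-g(t)\frac{\rho-y}k,$$
and note that $\Theta(\rho)\le0$.

\begin{claim}\label{theta}
$\Theta(r)\ge0$.
\end{claim}

\begin{proof}
Suppose that $x_i\le4/5$ for all $i\ge2$. Lemma~\ref{gain} gives $\gamma\le\delta\le\psi(r)-g(t)(1-b/k)$, and the claim follows from $b\le r-\gamma$. Otherwise \eqref{facts} and \eqref{psi} give $\psi(r)\ge\delta\ge\gamma+\frac45e^{-2}>\gamma+g(t)$. The claim then follows from $\rho-r\le k$.
\end{proof}

It remains to show that $\Theta(r)<0$. For $1<y<\rho$, the formula $y=\frac12+\frac12\coth(L(y)/2)$ gives
$$\frac{\phi(\rho)-\phi(y)}{\rho-y}=\frac{J(L(y))\,J(L(\rho))}{J(L(y)-L(\rho))}\le\exp\Bigl(\frac{L(y)L(\rho)}{12}\Bigr).$$
The inequality holds because $\log J(z)=\sum_{n\ge1}\log(1+z^2/(4\pi^2n^2))$ is even and has second derivative at most $1/12$. We have $L(\rho)\le t/k$ and $\gamma\ge\psi(\rho)$, so
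\begin{equation}\label{chord}
\Theta(y)\le(\rho-y)\left(t\exp\Bigl(\frac{tL(y)}{12k}\Bigr)-1-\frac{g(t)}k\right).
\end{equation}
If $t\le1$, then $L(r)<1$ by Claim~\ref{rlarge}. As $g(t)=t/10$ and $e^{1/(12k)}<1+1/(10k)$, we get $\Theta(r)<0$.

Now let $1<t\le2$, so that $g(t)=1/10$. Put $t_1=\log(25/9)$ if $k=2$, and $t_1=1+0.045/k$ if $k\ge3$. In both cases $t_1<1.022$ and $k(t_1-1)\le0.045$. Suppose that $t\le t_1$ and $2.16\le y<\rho$. Then $L(y)<0.622$, and
$$k\left(t\exp\Bigl(\frac{tL(y)}{12k}\Bigr)-1\right)\le0.045+2\cdot1.022\,\bigl(e^{0.0265}-1\bigr)<0.1 .$$
So $\Theta(y)<0$ by \eqref{chord}. This settles the range $t\le t_1$.

At $t=t_1$ we have $\gamma=\gamma_c$. For $k=2$, both terms in the definition of $\rho$ equal $5/2$. For $k\ge3$, let $z=1/k$. The function $u(t)=-\log(1-e^{-t})$ is convex, and its tangent at $t=1$ gives $u=u(t_1)\ge0.4586-0.0262z\ge0.4498$. Hence
$$\gamma_c=k(e^{u/k}-1)\ge u+\tfrac12u^2z+\tfrac16u^3z^2\ge0.4586+0.0749z+0.015z^2 .$$
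On the other hand, \eqref{phi} gives
$$\frac1{1-e^{-t_1/k}}-k\le\frac k{t_1}-k+\frac12+\frac{t_1z}{12}\le0.455+0.0854z+0.004z^2,$$
which is smaller for $z\le1/3$.

Finally, let $t_1<t\le2$. Since $\gamma\ge\gamma_c$,
$$\Theta(2.16)\le2.16-t\phi(2.16)-\gamma_c-\frac{k+\gamma_c-2.16}{10k}.$$
Regard the right side as a function of $t$. At $t=t_1$ we have $\rho>2.16$ and the inequality is an equality, so the function is negative there. Its derivative is
$$-\phi(2.16)+\Bigl(1+\frac1{10k}\Bigr)q^{-1/k}\,\frac{1-q}q<-1.6+1.05\cdot1.26\cdot0.582<0 .$$
So $\Theta(2.16)<0$. As $\Theta$ is convex, $\Theta(\rho)\le0$ and $2.16\le r<\rho$, we conclude that $\Theta(r)<0$. This contradicts Claim~\ref{theta}.
\end{proof}

A \emph{fractional matching} of $F$ assigns nonnegative weights to the edges so that the total weight at each vertex is at most $1$. Let $\nu^*(F)$ be the largest total weight of a fractional matching. By duality, $\nu^*(F)$ is also the least total weight of a \emph{fractional cover}, which assigns weights in $[0,1]$ to the vertices so that each edge has weight at least $1$.

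\begin{lem}\label{stability}
Suppose that $m\to\infty$, $n_i/m\to c_i$ and $f\to q\in(0,1)$. Let $F\subseteq\cP$ be stable, with $d(F)\ge q-o(1)$ and $\nu^*(F)\le(1+o(1))m$. Then, along a subsequence, $\nu^*(F)=(1+o(1))m$ and $F$ is $o(1)$-close either to some $D_i$ with $i$ tight, or to some $S_i$ with $k_i\ge2$ and $c_i<\infty$.
\end{lem}

\begin{proof}
Take a minimum fractional cover. Since $F$ is stable, we may sort the weights so that they are nonincreasing in each part. By complementary slackness, a maximum fractional matching puts total weight $1$ on every vertex of positive cover weight. So $V_i$ has at most $k_i\nu^*(F)$ such vertices.

Pass to a subsequence along which, for each $i$, the weight of a random vertex of $V_i$ converges in distribution to some $X_i$. Then $X_i=0$ if $c_i=\infty$, and by \eqref{limits},
\begin{equation}\label{budget}
\sum_i\rho_i\E X_i\le\sum_{i:\,c_i<\infty}c_i\E X_i\le\liminf\frac{\nu^*(F)}m\le1 .
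\end{equation}
The portmanteau theorem gives $\PP(X_i>0)\le k_i/c_i\le q^{1/k_i}$. It also gives $\PP(Z\ge1)\ge q$, because sampling $K$ vertices with and without replacement differ by $o(1)$ in total variation. So we are in the equality case of Theorem~\ref{tail}, with some index $i$. Equality then holds throughout \eqref{budget}. Hence $\nu^*(F)/m\to1$, $c_i<\infty$ and $\E X_i=1/c_i$.

For $j\ne i$, all but $o(n_j)$ vertices of $V_j$ have weight $o(1)$. In case (i), the vertices of $V_i$ outside $[(1+o(1))m]_i$ have weight $o(1)$, and so $d(F\setminus S_i)=o(1)$. In case (ii), all but $o(n_i)$ vertices of $V_i$ have weight at most $1/k_i+o(1)$, and those outside $[(1+o(1))k_im]_i$ have weight $o(1)$. So $d(F\setminus D_i)=o(1)$.

Both $S_i$ and $D_i$ have density at most $q+o(1)$. Therefore the relevant one has density tending to $q$, and $F$ is $o(1)$-close to it. It remains to note that $S_i=D_i$ when $k_i=1$.
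\end{proof}

\section{Non-extremal configurations}

If a positive proportion of the hypergraphs are far from the extremal ones, their large fractional matchings make up for a small deficit in the others. This idea comes from \cite{GLMY}. We round the fractional matchings by sampling, as in \cite{LingR}.

\begin{lem}\label{far}
For every reduced sequence and every $\epsilon>0$, if $m$ is large, then at least $(1-\epsilon)m$ of the hypergraphs $F_j$ are $\epsilon$-close to some $D_i$ with $i$ tight.
\end{lem}

\begin{proof}
If $q=1$, then $c_i=k_i$ for some $i$. This index is tight, and every $F_j$ has density $1-o(1)$, so we are done. Assume that $q<1$. Then $c_i>k_i$ for all $i$.

We first show that no $F_j$ is $o(1)$-close to an $S_i$ with $k_i\ge2$ and $c_i<\infty$. Let $v\in[m-1]_i$. Since $v$ is not full in $F_j$, saturation gives a rainbow matching of the other $m-1$ hypergraphs that avoids $v$. Every edge of $F_j$ meets this matching, which has only $k_a(m-1)$ vertices in each part $V_a$. As $c_a>k_a$ for all $a$, the density of the link of $v$ in $F_j$ is bounded away from $1$. Summing over $v$ shows that $d(S_i\setminus F_j)$ is bounded away from $0$.

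We may apply Lemma~\ref{stability} to any choice of members along any subsequence. It follows that $\min_j\nu^*(F_j)\ge(1-o(1))m$. It also follows that there is a $\zeta\in(0,1)$ such that, for large $m$, every $F_j$ with $\nu^*(F_j)\le(1+\zeta)m$ is $\epsilon$-close to some $D_i$ with $i$ tight.

Suppose that $m$ is large and that more than $\epsilon m$ members satisfy $\nu^*(F_j)>(1+\zeta)m$. Let $h=\lceil m^{2/3}\rceil$. From a maximum fractional matching of each $F_j$, delete the edges that meet $\bigcup_i[h]_i$. This loses weight at most $\ell h$. Choose edges $E_j\in F_j$ independently, with probabilities proportional to the remaining weights. For every vertex $v$,
$$\sum_{j=1}^m\PP(v\in E_j)\le\sum_{j=1}^m\frac1{\nu^*(F_j)-\ell h}\le1-\epsilon+\frac\epsilon{1+\zeta}+o(1)\le1-\frac{\epsilon\zeta}3 .$$
The sum $\sum_j|E_j\cap[y]_i|$ vanishes for $y\le h$. For $h<y\le k_im$, its terms are independent and lie in $[0,K]$, and its mean is at most $(1-\epsilon\zeta/3)y$. By the Chernoff bound, it exceeds $y$ with probability $e^{-\Omega(h)}$. There are at most $Km$ pairs $(i,y)$, so some outcome satisfies the hypothesis of Lemma~\ref{prefix}. This gives a rainbow matching, a contradiction.
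\end{proof}

\section{Proof of Theorem~\ref{main}}

Suppose that the rainbow statement fails for some $k_1,\dots,k_\ell$. Then there is a sequence of counterexamples with $\min_in_i\to\infty$. Apply the following two steps to each of them.
\begin{itemize}
\item Step 1: Replace the family by a stable and saturated counterexample with the same parameters.
\item Step 2: If some member has a full vertex in a part with $k_i\ge2$, apply Lemma~\ref{delete} and return to Step 1. Otherwise stop.
\end{itemize}
Each deletion lowers $m$ by one. A part with $k_i=1$ loses no vertices, and a part with $k_i\ge2$ loses at most $m\le n_i/2$ of them. So the resulting counterexamples still satisfy $\min_in_i\to\infty$.

By Theorem~\ref{WY}, each of them has a part with $n_i<8\ell^2k_i^2m$. Hence $m\to\infty$, and $f\ge(m-1)/n_i$ is bounded away from $0$. Passing to a subsequence, we obtain a reduced sequence. For this sequence, Lemmas~\ref{clique} and~\ref{far} contradict each other.

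This proves the rainbow statement. Taking $F_1=\dots=F_m$ gives the upper bound in the last assertion of the theorem, and one of the hypergraphs $S_i$ and $D_i$ attains it. \qed

\begin{thebibliography}{99}

\bibitem{AH}
R. Aharoni and D. Howard, A rainbow $r$-partite version of the Erd\H{o}s--Ko--Rado theorem, \emph{Combin. Probab. Comput.}, \textbf{26} (2017), 321--337.

\bibitem{AFH}
N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A}, \textbf{119} (2012), 1200--1215.

\bibitem{CGZ}
X. Cheng, D. Gerbner and Y. Zhang, Multicolor hypergraph Tur\'an problems, arXiv:2611.40048.

\bibitem{CLSW}
C. Chi, H. Lu, S. Sun and Y. Wang, Rainbow matchings and the rainbow Hilton--Milner theorem for uniform hypergraphs, arXiv:2612.42160.

\bibitem{CSW}
C. Chi, S. Sun and Y. Wang, A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.

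\bibitem{E65}
P. Erd\H{o}s, A problem on independent $r$-tuples, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, \textbf{8} (1965), 93--95.

\bibitem{F96}
P. Frankl, An Erd\H{o}s--Ko--Rado theorem for direct products, \emph{European J. Combin.}, \textbf{17} (1996), 727--730.

\bibitem{F17}
P. Frankl, On the maximum number of edges in a hypergraph with given matching number, \emph{Discrete Appl. Math.}, \textbf{216} (2017), 562--581.

\bibitem{GLMY}
J. Gao, H. Lu, J. Ma and X. Yu, On the rainbow matching conjecture for 3-uniform hypergraphs, \emph{Sci. China Math.}, \textbf{65} (2022).

\bibitem{HN}
Y. Han and Z. Nie, A sharp refinement of Samuels' inequality via cap moves, arXiv:2608.22816.

\bibitem{HLS}
H. Huang, P. Loh and B. Sudakov, The size of a hypergraph and its matching number, \emph{Combin. Probab. Comput.}, \textbf{21} (2012), 442--450.

\bibitem{IKK}
E. Iarovikova, M. Koshelev, A. Kupavskii, F. Noskov, Y. Shubin, G. Sokolov, N. Terekhov and A. Tian, The Erd\H{o}s matching conjecture for large $n$, arXiv:2612.23446.

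\bibitem{KK}
S. Kiselev and A. Kupavskii, Rainbow matchings in $k$-partite hypergraphs, \emph{Bull. London Math. Soc.}, \textbf{53} (2021), 360--369.

\bibitem{LingS}
Z. Ling, On Samuels' conjecture, arXiv:2608.18392.

\bibitem{LingR}
Z. Ling, On the Erd\H{o}s matching conjecture and its rainbow version, arXiv:2612.27190.

\bibitem{LMS}
T. {\L}uczak, K. Mieczkowska and M. \v{S}ileikis, On maximal tail probability of sums of nonnegative, independent and identically distributed random variables, \emph{Statist. Probab. Lett.}, \textbf{129} (2017), 12--16.

\bibitem{MS}
A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

\bibitem{WY}
J. Wang and J. You, Extremal problem for matchings and rainbow matchings on direct products, arXiv:2111.04423.

\end{thebibliography}
\end{document}
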